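\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Jacbar}{\overline{J}}
\newcommand{\ts}{\{\!\{t\}\!\}}
\newcommand{\eps}{\varepsilon}

\title{Stable maps, multiplicities, and quasi-homogeneous branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be an integral complex projective curve of geometric genus $g$ whose singularities are planar. Fantechi--G\"ottsche--van Straten stated that the length of the space of genus $g$ stable maps onto $C$ is the multiplicity of the $\delta$-constant stratum at $[C]$. Zhao showed that this is true exactly when that space is a local complete intersection. We determine the curves for which this happens: they are the curves all of whose branches are quasi-homogeneous. When no branch has more than one Puiseux pair, we also show that the two numbers differ by at least the sum of $\mu-\tau$ over the branches.
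\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be an integral projective curve over $\CC$ whose singularities are planar, and let $g$ be its geometric genus. We compare two integers attached to $C$. The first is the multiplicity $m([C],B^\delta)$ at $[C]$ of the $\delta$-constant stratum $B^\delta$, the reduced locus of curves of geometric genus $g$ in the base $B$ of a versal deformation of $C$. The second is the length of the fat point $M_g(C,[C])$, which parametrises genus $g$ stable maps to $C$ in the fundamental class.

For rational $C$, Fantechi--G\"ottsche--van Straten \cite[Theorem 1]{FGS} identified the first integer with the Euler characteristic $\chi(\Jacbar_C)$ of the compactified Jacobian. They also stated \cite[Theorem 2]{FGS} that
\begin{equation}\label{star}\tag{*}
m([C],B^\delta)=\len\bigl(M_g(C,[C])\bigr)
\end{equation}
for every $C$, and they computed the right hand side for the singularity $y^p=x^q$ \cite[Section G]{FGS}. Oblomkov--Yun \cite[Section 7.2]{OY} gave examples for which \eqref{star} is false; see also \cite[Section 2.4]{Ded}. Zhao \cite[Theorem 1]{Zhao} then proved that the left hand side is always at least the right hand side, with equality if and only if $M_g(C,[C])$ is a local complete intersection.

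Zhao's criterion is a condition on the moduli space, and it leaves open which curves satisfy it. Our first result answers this question. Call an analytic branch of $C$ \emph{quasi-homogeneous} if it is smooth or isomorphic to $y^p=x^q$ for some coprime $p,q$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm1}
The following are equivalent.
\begin{enumerate}
\item[(a)] The equality \eqref{star} holds.
\item[(b)] Every branch of $C$ is quasi-homogeneous.
\item[(c)] The local ring of $M_g(C,[C])$ admits a positive grading.
\end{enumerate}
\end{theorem}

Condition (b) does not restrict the way in which different branches meet. It fails as soon as one branch has two or more Puiseux pairs. It holds whenever $\delta(C)\le 5$, because the singular branches are then of type $A_{2k}$, $E_6$ or $E_8$.

A branch $b$ is quasi-homogeneous exactly when its Milnor number $\mu_b$ equals its Tjurina number $\tau_b$. Our second result is a quantitative form of Theorem \ref{thm1}.

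\begin{theorem}[Theorem \ref{thm:bound}]\label{thm2}
If every branch of $C$ has at most one Puiseux pair, then
$$
m([C],B^\delta)-\len\bigl(M_g(C,[C])\bigr)\ \ge\ \sum_b(\mu_b-\tau_b).
$$
Both sides equal $1$ if $C$ has a single singular branch and this branch has the form
$$
x=z^p,\qquad y=z^q+az^{\lambda}+(\text{higher terms}),
$$
where $\gcd(p,q)=1$, $a\neq0$ and $p<q<\lambda=pq-2p-q$.
\end{theorem}

For example, the rational plane quintics $y^4=x^5$ and $y^4=x^5+x^3y^2$ are equisingular, with $\delta=6$ and $m([C],B^\delta)=14$. Their spaces of stable maps have lengths $14$ and $13$.

We do not know whether the inequality of Theorem \ref{thm2} holds for branches with several Puiseux pairs. For such a branch we prove only that it contributes at least $1$ to the left hand side.

\subsection*{Rational curves on K3 surfaces}
Let $C$ be an integral rational curve on a K3 surface $X$. Its normalization $f_C$ is an isolated point of $M_0(X,[C])$, and the component $M_0(X,[C])_{[f_C]}$ has length $\chi(\Jacbar_C)$ by \cite[Corollary 1]{Zhao}. The argument for this formula in \cite[Section F]{FGS} asserts that every infinitesimal deformation of $f_C$ in $X$ factors through $C$. Theorem \ref{thm1} tells us when that is so.

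\begin{coro}[Corollary \ref{cor:K3}]\label{cor1}
The closed immersion $M_0(C,[C])\hookrightarrow M_0(X,[C])_{[f_C]}$ is an isomorphism if and only if every branch of $C$ is quasi-homogeneous.
\end{coro}

\subsection*{Idea of the proof}
To a branch of multiplicity $p$ we attach explicit ideals $J\subset I$ in a power series ring in $p-1$ variables. Their colengths are the contributions of the branch to the two sides of \eqref{star}. For $y^p=x^q$ they are the ideals of \cite[Section G]{FGS} and \cite[Section 2.2]{OY}. We then exhibit a Hankel determinant which never lies in $J$, but which lies in $I$ whenever the branch is not quasi-homogeneous.

The second property rests on Zariski's theorem on non-exact differentials \cite{Zar}. For the first, we use the trace formula of Scheja--Storch \cite{SS} to write the residue of the determinant as a sum over arcs. Along each arc the deformed parametrisation has constant Jacobian, a relation familiar as the dispersionless string equation (see, e.g., \cite{Kri}). This forces every term of the sum to be positive.

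Section \ref{sec2} collects the results that we quote, and Section \ref{sec3} contains the proofs.

\section{Multiplicities, traces, and differentials}\label{sec2}

All local rings below are complete Noetherian $\CC$-algebras with residue field $\CC$, and $\fm$ denotes the maximal ideal. We write $e(\mathfrak a)$ for the Hilbert--Samuel multiplicity of an $\fm$-primary ideal $\mathfrak a$. Our starting point is Zhao's description of $m([C],B^\delta)$.

\begin{lemma}[{\cite[Section 3]{Zhao}, \cite[Proposition F.2]{FGS}}]\label{lem:zhao}
The normalization of $B^\delta$ is smooth, and its fibre over $[C]$ is the fat point $M_g(C,[C])$. Let $S$ be the completed local ring of the normalization at this point, and let $\mathfrak a\subset S$ be the ideal of the fibre. Then $m([C],B^\delta)=e(\mathfrak a)$.
\end{lemma}

We will compute $e(\mathfrak a)$ with the next lemma. It combines the valuative criterion for integral dependence with the invariance of multiplicity under reduction.

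\begin{lemma}[{\cite[Section 2]{LT}, \cite[Chapter 11]{HS}}]\label{lem:red}
Let $S$ be a power series ring in $n$ variables, let $\mathfrak a$ be an $\fm$-primary ideal, and let $\mathfrak b\subset\mathfrak a$ be generated by $n$ elements. Suppose that $\mathfrak a$ and $\mathfrak b$ generate the same ideal under every local homomorphism $S\to\CC[[s]]$. Then the generators of $\mathfrak b$ form a regular sequence, and $e(\mathfrak a)=\dim_\CC S/\mathfrak b$.
\end{lemma}

To show that an element does not lie in such an ideal $\mathfrak b$, we use the trace.

\begin{lemma}[{\cite[Section 4]{SS}, \cite[Appendix F]{Kunz}}]\label{lem:trace}
Let $c_1,\dots,c_n$ be a regular sequence in the maximal ideal of a power series ring $S$ in $n$ variables, with Jacobian determinant $\Delta$. Then $S$ is free of finite rank over $\Lambda=\CC[[c_1,\dots,c_n]]$, and there is a $\Lambda$-linear map $\rho:S\to\Lambda$ such that
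$$
\Tr_{S/\Lambda}(h)=\rho(h\Delta)\qquad\text{for all }h\in S.
$$
\end{lemma}

Finally, quasi-homogeneity of a branch is detected by its differentials.

\begin{lemma}[{\cite{Zar}}]\label{lem:zar}
Let $R\subset\CC[[z]]$ be the completed local ring of a plane branch with coordinates $x,y$, inside its normalization. Put
$$
R^+=\{h\in\CC[[z]]:\ dh\in R\,dx+R\,dy\}.
$$
Then $\dim_\CC R^+/R=\mu-\tau$, and $R^+=R$ if and only if the branch is quasi-homogeneous.
\end{lemma}

\section{Stable maps, multiplicities, and quasi-homogeneous branches}\label{sec3}

\subsection{Equations for the moduli of stable maps}
For a local ring $S$, put
$$
S\ts=\varprojlim_n\,(S/\fm^n)((t)).
$$
Its elements are the series $h=\sum_{i\in\mathbb Z}h_it^i$ with $h_i\to0$ as $i\to-\infty$. We write $h=h_++h_-$, where $h_+\in S[[t]]$ and $h_-$ involves only negative powers of $t$. We put $\Res h\,dt=h_{-1}$ and $h'=\partial h/\partial t$. The notation $h=O(t^k)$ refers to $t=\infty$: it means that $h_i=0$ for all $i>k$.

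Fix a singular branch $b$ of $C$, of multiplicity $p\ge2$. Its completed local ring $R\subset\CC[[z]]$ is topologically generated by
$$
x=z^p,\qquad y=\sum_{k>p}a_kz^k
$$
for a suitable coordinate $z$. Let $P=\CC[[u_2,\dots,u_p]]$, and give $u_i$ weight $i$. We embed $\CC[[z]]$ in $P\ts$ by the substitution
\begin{equation}\label{eq:z}
z=t\,(1+u_2t^{-2}+\dots+u_pt^{-p})^{1/p}.
\end{equation}
The coefficient of $t^{k-i}$ in $z^k$ is a homogeneous polynomial of weight $i$. We have
$$
x=t^p+u_2t^{p-2}+\dots+u_p,\qquad y_-=\sum_{j\ge1}c_jt^{-j}
$$
for certain $c_j\in P$, and we define
$$
I=(c_1,c_2,c_3,\dots),\qquad J=(c_1,\dots,c_{p-1}).
$$
Every monomial occurring in $c_j$ has weight greater than $p$, so $I\subset\fm^2$.

When the branch varies we write $P_b,I_b,J_b$. Let $\mathbf P$ be the completed tensor product of the $P_b$ over all singular branches. Let $\mathbf I$ and $\mathbf J$ be the ideals of $\mathbf P$ generated by the $I_b$ and by the $J_b$.

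\begin{lemma}\label{lem:eqs}
We have $M_g(C,[C])\cong\operatorname{Spec}\mathbf P/\mathbf I$. In particular each $I_b$ is $\fm$-primary.
\end{lemma}

\begin{proof}
The only closed point of $M_g(C,[C])$ is the normalization $\nu:\tilde C\to C$. It therefore suffices to compare points with values in a local Artinian ring $A$. Such a point is an isomorphism class of deformations $\nu_A:\Sigma\to C\times\operatorname{Spec}A$ of $\nu$, with $\Sigma$ flat over $A$.

The map $\nu_A$ is finite, and it is an isomorphism over the smooth locus of $C$. So the point amounts to the coherent sheaf of subalgebras $\nu_{A*}\mathcal O_\Sigma\subset\CC(C)\otimes A$. This sheaf contains $\mathcal O_C\otimes A$ and equals it away from the singular points. Such a sheaf is determined by its completions at the singular points, and these can be prescribed independently. Each completion is a product, over the branches at that point, of flat deformations of $\CC[[z]]$.

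Thus an $A$-point is a choice, for each branch, of a subring
$$
V=A[[t]]\subset A((z)),\qquad t\equiv z \bmod\fm,
$$
which contains $R$. For a smooth branch the only choice is $V=A[[z]]$.

For any subring of this form we have $A((z))=V\oplus z^{-1}A[z^{-1}]$, because all three modules are flat and this holds modulo $\fm$. So $V$ has a unique coordinate $t$ with $t-z\in z^{-1}\fm[z^{-1}]$, or equivalently with $z-t\in t^{-1}\fm[t^{-1}]$. In this coordinate $z^p=t^p+O(t^{p-2})$. Hence $x\in V$ if and only if $z$ is given by \eqref{eq:z} for some $u_2,\dots,u_p\in\fm$, which are then unique. In that case $y\in V$ if and only if all the $c_j$ vanish at $(u_2,\dots,u_p)$.
\end{proof}

The following identity will be used several times.

\begin{lemma}\label{lem:bracket}
Let $P\to S$ be a local homomorphism, and let $D$ be a $\CC$-derivation of $S$, acting coefficientwise on $S\ts$. Then
\begin{equation}\label{eq:bracket}
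x'\,D(y_-)-D(x)\,y_-'=D(x)\,y_+'-x'\,D(y_+).
\end{equation}
In particular the left hand side contains no negative power of $t$.
\end{lemma}

\begin{proof}
Both $x$ and $y$ are power series in $z$ with constant coefficients, so the chain rule gives $x'D(y)=D(x)y'$. Now substitute $y=y_++y_-$.
\end{proof}

\subsection{The multiplicity $m([C],B^\delta)$}
The first $p-1$ equations of each branch compute the left hand side of \eqref{star}.

\begin{prop}\label{prop:mult}
For each singular branch, $c_1,\dots,c_{p-1}$ is a regular sequence. Moreover
$$
m([C],B^\delta)=\prod_b\dim_\CC P_b/J_b,\qquad
\len\bigl(M_g(C,[C])\bigr)=\prod_b\dim_\CC P_b/I_b.
$$
In particular, \eqref{star} holds if and only if $I_b=J_b$ for all $b$, and
\begin{equation}\label{eq:sum}
m([C],B^\delta)-\len\bigl(M_g(C,[C])\bigr)\ge\sum_b\dim_\CC I_b/J_b.
\end{equation}
\end{prop}

\begin{proof}
We first show that $I$ and $J$ generate the same ideal under any local homomorphism $P\to\CC[[s]]$. We may assume that some $c_j$ has nonzero image. Let $n\ge1$ be the least order of the images of the $c_j$. Then $y_-\equiv s^n\eta$ modulo $s^{n+1}$, with $0\neq\eta\in t^{-1}\CC[t^{-1}]$.

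For $D=d/ds$, the left hand side of \eqref{eq:bracket} is congruent to $np\,s^{n-1}t^{p-1}\eta$ modulo $s^n$. So $t^{p-1}\eta$ contains no negative power of $t$. Hence one of $c_1,\dots,c_{p-1}$ has order $n$, as required. By Lemma \ref{lem:red}, these elements form a regular sequence.

Now take $S$ and $\mathfrak a$ as in Lemma \ref{lem:zhao}. By Lemma \ref{lem:eqs} we have $S/\mathfrak a\cong\mathbf P/\mathbf I$. Lift the quotient map to a homomorphism $S\to\mathbf P$, which is surjective because $\mathbf I\subset\fm^2$. We can therefore write
$$
S=\mathbf P[[v_1,\dots,v_r]],\qquad\mathfrak a=\mathbf IS+(v_1,\dots,v_r).
$$
Lemma \ref{lem:red} applies to $\mathfrak b=\mathbf JS+(v_1,\dots,v_r)$, and gives $e(\mathfrak a)=\dim_\CC\mathbf P/\mathbf J$. This proves the first formula. The second is Lemma \ref{lem:eqs}, and the remaining assertions follow from the two formulas.
\end{proof}

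\subsection{A Hankel determinant}
We return to a fixed singular branch. For $h\in P\ts$, put
$$
H(h)=\det\bigl(\Res t^{i+j}h\,dt\bigr)_{0\le i,j\le p-2}\in P.
$$

Such determinants are computed as follows. Let $S$ be a local ring, and let $\pi\in S[t]$ be monic of degree $n$ with $\pi\equiv t^n$ modulo $\fm$. Then $\pi$ is a unit of $S\ts$, and $S[[t]]/(\pi)$ is free with basis $1,t,\dots,t^{n-1}$. For $h\in S[[t]]$, the residue of $(h/\pi)\,dt$ is the coefficient of $t^{n-1}$ in the class of $h$. Hence
\begin{equation}\label{eq:gram}
\bigl(\Res t^{i+j}(h/\pi)\,dt\bigr)_{0\le i,j\le n-1}=G\,L_h,\qquad\det G=(-1)^{\binom n2}.
\end{equation}
Here $L_h$ is the matrix of multiplication by $h$ on $S[[t]]/(\pi)$, and $G$ is the anti-triangular matrix obtained for $h=1$.

The next proposition is the main step of the paper.

\begin{prop}\label{prop:notJ}
For every singular branch, $H(y/x)\notin J$.
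\end{prop}

\begin{proof}
We have $c_{j+1}=\Res t^jy\,dt$ and $\partial y/\partial u_{p-i}=t^i\,y'/x'$. So
$$
\Delta=H(y'/x')
$$
is the Jacobian determinant of $c_1,\dots,c_{p-1}$ with respect to $u_p,\dots,u_2$. Put
$$
\Pi=P/(c_1,\dots,c_{p-2}),\qquad\eps=c_{p-1}.
$$
By Lemma \ref{lem:trace} and base change, $\Pi$ is free of finite positive rank over $\CC[[\eps]]$, and there is a $\CC[[\eps]]$-linear map $\rho:\Pi\to\CC[[\eps]]$ with $\Tr(h)=\rho(h\Delta)$.

Let $K$ be the field of Puiseux series in $\eps$. For nonzero elements of $K$, we use $\sim$ to mean that they have the same leading term. We claim that for every $\CC[[\eps]]$-algebra homomorphism $\gamma:\Pi\to K$,
\begin{equation}\label{eq:claim}
\gamma(\Delta)\neq0\quad\text{and}\quad\gamma\bigl(H(y/x)\bigr)\sim\kappa_\gamma\,\gamma(\Delta)\quad\text{for some }\kappa_\gamma\in\mathbb Q_{>0}.
\end{equation}

Assume this for the moment. Then $\Delta$ is a unit of the finite $K$-algebra $\Pi\otimes_{\CC[[\eps]]}K$. Let $n_\gamma\ge1$ be the length of this algebra at the point $\gamma$. We get
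$$
\rho\bigl(H(y/x)\bigr)=\Tr\bigl(H(y/x)/\Delta\bigr)=\sum_\gamma n_\gamma\frac{\gamma(H(y/x))}{\gamma(\Delta)}.
$$
The constant term of the right hand side is $\sum n_\gamma\kappa_\gamma>0$. So $H(y/x)\notin\eps\Pi$, which is the assertion of the proposition.

It remains to prove \eqref{eq:claim}. Since $\Pi$ is finite over $\CC[[\eps]]$, the map $\gamma$ is a local homomorphism to $\CC[[s]]$ for some root $s$ of $\eps$. We apply $\gamma$ to all coefficients and omit it from the notation. Replacing $s$ by a further root, we may write
$$
x=\prod_{i=1}^p(t-t_i),\qquad x'=p\prod_{j=1}^{p-1}(t-r_j),\qquad t_i,r_j\in s\CC[[s]].
$$
Put $Y_i=y_+(t_i)$ and $X_j=x(r_j)$. These also lie in $s\CC[[s]]$.

By the definition of $\Pi$ we have $y_-=\eps t^{1-p}+O(t^{-p})$. Take $D=d/ds$ in Lemma \ref{lem:bracket}. Since $D(x)=O(t^{p-2})$, the left hand side of \eqref{eq:bracket} is $pD(\eps)+O(t^{-1})$. It has no negative powers of $t$, so it equals $pD(\eps)$. Writing a dot for $d/d\eps$, we obtain
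\begin{equation}\label{eq:string}
\dot x\,y_+'-x'\,\dot y_+=p.
\end{equation}
We evaluate this at $t=r_j$ and at $t=t_i$. Since $\dot X_j=\dot x(r_j)$ and $\dot x(t_i)=-x'(t_i)\,\dot t_i$, the result is
$$
y_+'(r_j)\,\dot X_j=p,\qquad x'(t_i)\,\dot Y_i=-p.
$$
In particular $X_j$, $Y_i$, $y_+'(r_j)$ and $x'(t_i)$ are all nonzero, and the $t_i$ are distinct.

Let $\alpha_i$ and $\beta_j$ be the orders in $\eps$ of $Y_i$ and $X_j$. They are positive rational numbers. We have $\dot Y_i\sim\alpha_iY_i/\eps$ and $\dot X_j\sim\beta_jX_j/\eps$, and so
\begin{equation}\label{eq:lead}
y_+'(r_j)\,X_j\sim\frac{p\eps}{\beta_j},\qquad x'(t_i)\,Y_i\sim-\frac{p\eps}{\alpha_i}.
\end{equation}

The series $y_-/x$ and $y_-'/x'$ are $O(t^{1-2p})$, so they contribute nothing to the entries of $H(y/x)$ and $H(y'/x')$. We may therefore replace $y$ by $y_+$ in both determinants. By \eqref{eq:gram} with $\pi=x'/p$, and then by \eqref{eq:lead},
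\begin{equation}\label{eq:Delta}
\Delta=(-1)^{\binom{p-1}2}\prod_j\frac{y_+'(r_j)}p
\ \sim\ (-1)^{\binom{p-1}2}\frac{\eps^{p-1}}{\prod_j\beta_j\prod_jX_j}.
\end{equation}

For the other determinant, Lagrange interpolation gives
$$
\Res t^k(y_+/x)\,dt=\sum_it_i^k\,\frac{Y_i}{x'(t_i)}.
$$
Let $v$ be the Vandermonde determinant of $t_1,\dots,t_p$, and let $v_i$ be the one with $t_i$ omitted. Then $v^2=v_i^2\,x'(t_i)^2$ and $\prod_ix'(t_i)=(-1)^{\binom p2}v^2$. The Cauchy--Binet formula gives
$$
H(y/x)=\sum_iv_i^2\prod_{l\neq i}\frac{Y_l}{x'(t_l)}
=(-1)^{\binom p2}\prod_lY_l\cdot\sum_i\frac1{x'(t_i)\,Y_i}.
$$
Computing the resultant of $x$ and $x'$ in two ways gives $\prod_ix'(t_i)=p^p\prod_jX_j$. Together with \eqref{eq:lead}, this yields
$$
\prod_lY_l\sim\frac{(-\eps)^p}{\prod_i\alpha_i\prod_jX_j},\qquad
\sum_i\frac1{x'(t_i)\,Y_i}\sim-\frac{\sum_i\alpha_i}{p\eps}.
$$
There is no cancellation in the sum, because the $\alpha_i$ are positive. We compare with \eqref{eq:Delta}, noting that $\binom p2+p+1\equiv\binom{p-1}2$ modulo $2$. This proves \eqref{eq:claim}, with
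$$
\kappa_\gamma=\frac{\bigl(\sum_i\alpha_i\bigr)\prod_j\beta_j}{p\prod_i\alpha_i}>0.
$$
\end{proof}

To decide whether $H(y/x)$ lies in $I$, we work over the Artinian ring $A=P/I$. Put
$$
V=A[[t]]\subset A((t))=A((z)),\qquad N=V\cap\CC[[z]].
$$
Thus $N$ consists of the functions on the normalized branch that remain regular on the universal stable map. It is a ring containing $R$.

\begin{prop}\label{prop:inI}
We have $R^+\subset N$. If $N\neq R$, then $H(y/x)\in I$.
\end{prop}

\begin{proof}
If $h\in R^+$, then $h'\in Rx'+Ry'\subset V$. Since we are in characteristic zero, $h\in V$.

Let $f(x,Y)\in\CC[[x]][Y]$ be the characteristic polynomial of $y$ acting on $\CC((z))$ over $\CC((x))$. Then $R=\CC[[x]][Y]/(f)$ and $f(0,Y)=Y^p$, so $R/xR=\CC[y]/(y^p)$.

Suppose that $N\neq R$. The $R$-module $N/R$ has finite length, so there is $h\in N\setminus R$ with $xh,yh\in R$. The class of $xh$ in $R/xR$ is nonzero and is killed by $y$. It is therefore a nonzero multiple of $y^{p-1}$. It follows that
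\begin{equation}\label{eq:power}
y^{p-1}\in xN\subset xV.
\end{equation}

The ring $V$ is free of rank $p$ over $A[[x]]$, and $V[1/x]=\CC((z))\otimes A$. So the characteristic polynomial of $y$ on $V$ is again $f$. Hence the matrix $L_y$ of multiplication by $y$ on $V/xV$ has characteristic polynomial $Y^p$. By the Cayley--Hamilton formula for the adjugate, the adjugate of $L_y$ is $(-L_y)^{p-1}$. This is zero by \eqref{eq:power}.

Thus all minors of size $p-1$ of $L_y$ vanish in $A$, and the same holds for $GL_y$. By \eqref{eq:gram} with $\pi=x$, one of the latter minors is $H(y/x)$.
\end{proof}

\subsection{The case of equality}
By a positive grading we mean a grading by nonnegative integers whose degree zero part is $\CC$.

\begin{thm}[Theorem \ref{thm1}]\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] The equality \eqref{star} holds.
\item[(b)] Every branch of $C$ is quasi-homogeneous.
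\item[(c)] The local ring of $M_g(C,[C])$ admits a positive grading.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). Suppose that some branch is not quasi-homogeneous. Then $R^+\neq R$ by Lemma \ref{lem:zar}, so $H(y/x)\in I$ by Proposition \ref{prop:inI}. By Proposition \ref{prop:notJ} we get $I\neq J$, and \eqref{star} fails by Proposition \ref{prop:mult}.

(b)$\Rightarrow$(c). For each singular branch we may take $y=z^q$. Then $c_j$ is homogeneous of weight $q+j$, so $\mathbf P/\mathbf I$ is positively graded.

(c)$\Rightarrow$(a). Since $\mathbf I\subset\fm^2$, lifts of minimal homogeneous generators of $\mathbf P/\mathbf I$ form a coordinate system of $\mathbf P$. In these coordinates $\mathbf I$ is generated by weighted homogeneous polynomials of positive degree. The corresponding Euler derivation $E$ maps $\mathbf P$ into $\fm$, preserves $\mathbf I$, and acts bijectively on $\mathbf I/\fm\mathbf I$.

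Apply Lemma \ref{lem:bracket} to any singular branch, with $S=\mathbf P$ and $D=E$. The left hand side of \eqref{eq:bracket} is congruent to $pt^{p-1}E(y_-)$ modulo $\fm\mathbf I$. So for $j\ge p$ we have $E(c_j)\in\fm\mathbf I$, and hence $c_j\in\fm\mathbf I$. Thus $\mathbf I=\mathbf J+\fm\mathbf I$, and $\mathbf I=\mathbf J$ by Nakayama's lemma. Proposition \ref{prop:mult} now gives \eqref{star}.
\end{proof}

\begin{corollary}[Corollary \ref{cor1}]\label{cor:K3}
Let $C$ be an integral rational curve on a K3 surface $X$. The closed immersion $M_0(C,[C])\hookrightarrow M_0(X,[C])_{[f_C]}$ is an isomorphism if and only if every branch of $C$ is quasi-homogeneous.
\end{corollary}

\begin{proof}
The target has length $\chi(\Jacbar_C)=m([C],B^\delta)$, by \cite[Corollary 1]{Zhao} and \cite[Theorem 1]{FGS}. So the immersion is an isomorphism exactly when \eqref{star} holds.
\end{proof}

\begin{remark}
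The ideal $J$ is a Jacobian ideal. Indeed, put
$$
W=\Res\Bigl(\int y\,dx\Bigr)dt
=\sum_k\frac{p\,a_k}{k+p}\,[w^{k+p+1}]\,(1+u_2w^2+\dots+u_pw^p)^{(k+p)/p},
$$
where $[w^n]$ extracts the coefficient of $w^n$. Then $\partial W/\partial u_{p-i}=c_{i+1}$ for $0\le i\le p-2$. Also $W=-\Res t\,x'y\,dt$ lies in $I$. So Proposition \ref{prop:mult} gives
$$
m([C],B^\delta)=\prod_b\mu(W_b),\qquad\len\bigl(M_g(C,[C])\bigr)\le\prod_b\tau(W_b).
$$
For the branch $y^p=x^q$, this potential appears in work of Gorsky \cite{Gor}.
\end{remark}

\subsection{The size of the difference}
We bound $\dim_\CC I/J$ from below by comparing the orders of nilpotency of $u_2$ modulo $I$ and modulo $J$.

\begin{lemma}\label{lem:nil}
For any singular branch, put $n=\dim_\CC\CC[[z]]/N$. Then $u_2^{n+1}\in I$. If $z^{2n-1}\notin N$, then $u_2^n\notin I$.
\end{lemma}

\begin{proof}
Over $A=P/I$, we invert \eqref{eq:z} and write
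$$
t=z(1+\varphi),\qquad\varphi=-\frac{u_2}pz^{-2}+\dots\in z^{-2}\fm[z^{-1}].
$$
Since $dt/t-dz/z$ is exact, residues may be computed in either coordinate. An element $h\in A((z))$ lies in $V$ if and only if $\Res t^k\,dh=0$ for all $k\ge0$.

Expand
$$
(1+\varphi)^k=\sum_j\binom kj\varphi^j=\sum_{w\ge0}Q_w(k)\,z^{-w}.
$$
Each $Q_w$ is a polynomial in $k$ with coefficients in $A$, of degree at most $w/2$. The coefficient of $k^j$ in $Q_{2j}$ is $(-u_2/p)^j/j!$. Since $\varphi$ is nilpotent, $Q_w=0$ for large $w$. For $h=\sum h_iz^i\in\CC[[z]]$ we have
\begin{equation}\label{eq:Q}
\Res t^k\,dh=\sum_{i\ge1}i\,h_i\,Q_{i+k}(k).
\end{equation}

Suppose that $Q_{w'}=0$ for all $w'>w$. If $N$ has an element of order $i$ with $1\le i\le w$, then \eqref{eq:Q} with $k=w-i$ gives $Q_w(w-i)=0$. Exactly $n$ positive integers fail to be orders of elements of $N$. So $Q_w$ has at least $w-n$ distinct integer roots.

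If $w>2n$, then $w-n>w/2$, and so $Q_w=0$. By descending induction, $Q_w=0$ for all $w>2n$. The case $w=2n+2$ gives $u_2^{n+1}=0$ in $A$.

Now suppose that $u_2^n=0$ in $A$. Then $Q_{2n}$ has degree less than $n$ and has at least $n$ integer roots, so it also vanishes. By \eqref{eq:Q}, $\Res t^k\,d(z^{2n-1})=0$ for all $k\ge1$, and this is trivially true for $k=0$. Hence $z^{2n-1}\in N$.
\end{proof}

In view of Proposition \ref{prop:mult}, Theorem \ref{thm2} follows from the next statement.

\begin{thm}[Theorem \ref{thm2}]\label{thm:bound}
For a branch with one Puiseux pair,
$$
\dim_\CC I/J\ \ge\ \dim_\CC N/R\ \ge\ \mu-\tau.
$$
All three numbers equal $1$ if $y=z^q+az^\lambda+(\text{higher terms})$, where $\gcd(p,q)=1$, $a\neq0$ and $p<q<\lambda=pq-2p-q$.
\end{thm}

\begin{proof}
We may take $y=z^q+(\text{higher terms})$, with $q>p$ and $\gcd(p,q)=1$. The orders of the elements of $R$ form the semigroup generated by $p$ and $q$. The $\delta$-invariant of the branch satisfies $2\delta=(p-1)(q-1)$, and $2\delta-1$ is not in the semigroup.

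We mark with a superscript $0$ the objects attached to the branch $(z^p,z^q)$. The ideal $I^0$ is homogeneous, so $I^0=J^0$ by the proof of (c)$\Rightarrow$(a) above. Propositions \ref{prop:notJ} and \ref{prop:inI} then give $N^0=R^0$. By Lemma \ref{lem:nil}, $u_2^\delta\notin J^0$.

Each $c_j$ is the sum of $c_j^0$ and terms of higher weight, and $c_1^0,\dots,c_{p-1}^0$ is a regular sequence. Hence the associated graded ring of $P/J$ for the weight filtration is $P/J^0$. In particular $u_2^\delta\notin J$.

Let $n=\dim_\CC\CC[[z]]/N$. The powers $u_2^{n+1},\dots,u_2^\delta$ lie in $I$ by Lemma \ref{lem:nil}. They are linearly independent in $P/J$, being nonzero powers of a nilpotent element. So
$$
\dim_\CC I/J\ge\delta-n=\dim_\CC N/R\ge\dim_\CC R^+/R=\mu-\tau,
$$
by Proposition \ref{prop:inI} and Lemma \ref{lem:zar}.

Now let $y$ have the special form in the statement. Then $px\,dy-qy\,dx=dh$, where $h\in\CC[[z]]$ has order $\lambda+p=2\delta-1$. So $h\in R^+\setminus R$, and $\mu-\tau\ge1$. It remains to show that $\dim_\CC I/J\le1$.

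The graded complete intersection $P/J^0$ has its socle in weight
$$
\sum_{j=1}^{p-1}(q+j)-\sum_{i=2}^pi=2\delta.
$$
So the elements of weight at least $2\delta$ form an ideal $\mathfrak s\subset P/J$ of dimension one. This ideal contains the coefficients of $h_-$.

From $pxy'-qx'y=h'$ we see that $pxy_-'-qx'y_--h_-'$ lies in $P[[t]]$. Modulo $J$ this series is $O(t^{-1})$, and so it vanishes. Hence $pxy_-'=qx'y_-$ over $(P/J)/\mathfrak s$. If $c_j$ were the first nonzero coefficient of $y_-$ in this ring, comparing coefficients of $t^{p-1-j}$ would give $p(j+q)c_j=0$, which is absurd. Therefore $I/J\subset\mathfrak s$.
\end{proof}

\begin{remark}
For a branch with one Puiseux pair, the proof shows that
$$
\dim_\CC P/J=\dim_\CC P/J^0=\frac1{p+q}\binom{p+q}p,
$$
in agreement with \cite[Section G]{FGS}. The quintic $y^4=x^5+x^3y^2$ is parametrised by $x=v^4/(1+v^2)$ and $y=vx$. At the origin this becomes $x=z^4$, $y=z^5+\frac14z^7+\cdots$. This branch has $\delta=6$, so the projective quintic has no other singularity. Here $\lambda=7$, and we obtain $m([C],B^\delta)=14$ and $\len(M_0(C,[C]))=13$.
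\end{remark}

\begin{remark}
In proving the inequalities of Theorem \ref{thm:bound}, the hypothesis on Puiseux pairs was used only to show that $u_2^\delta\notin J$. A proof of this for all branches would remove the hypothesis from Theorem \ref{thm2}.
\end{remark}

\end{document}
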